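\documentclass[prd,twocolumn,floatfix,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{booktabs,bm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\newcommand{\xq}{\langle x\rangle}

\begin{document}

\title{Fixing the two-pseudoscalar decays of the $J^{P(C)}=1^{-(+)}$ light hybrid nonet with a QCD low-energy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The hybrid candidates $\pi_1(1600)$, $\eta_1(1855)$, and $K_1^\ast(1870)$ are observed in the $\eta'\pi$, $\eta'\eta$, and $\eta'K$ channels, which the constituent gluon model forbids or makes negligible. In this work, we show that QCD fixes the strength of these channels. The $1^{-+}$ quark-gluon current is the divergence of the quark energy-momentum tensor. Its $P$-wave form factor for two pseudoscalar mesons therefore obeys the exact relation $H(0)=(m_a^2-m_b^2)A(0)/2$, where $A(0)$ is a transition momentum fraction. The form factor vanishes at infinity, so this relation becomes a sum rule over the spin-exotic states. Saturating it with the lowest nonet, we obtain $\Gamma(\pi_1\to\eta'\pi)\approx12$ MeV, $\Gamma(\pi_1\to\eta\pi)\approx5$ MeV, and $\Gamma(\eta_1(1855)\to\eta'\eta)\approx10$ MeV for an $s\bar sg$ state. No hybrid decay is fitted, and no gluonium admixture of the $\eta'$ is introduced. The estimated uncertainty is a factor of 2.5, much of which cancels in ratios. The same saturation reproduces the $a_2(1320)\to\eta^{(\prime)}\pi$ amplitudes within 15\%. We also find that the production rate of the $K_1^\ast(1870)$ is in tension with its assignment as the unmixed strange member of the nonet.
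\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Quantum chromodynamics (QCD) allows the gluon field inside a meson to be excited. Few properties of the resulting hybrid states have been derived from the theory itself, and their identification still rests largely on models. Lattice QCD places a $J^{PC}=1^{-+}$ nonet in the lightest hybrid multiplet~\cite{Dudek:2011}. No $q\bar q$ pair carries these quantum numbers, which makes this nonet the cleanest place to compare theory with experiment (see Ref.~\cite{Dudek:2026} for a recent review).

There are now candidates with all three isospins. Coupled-channel analyses describe the $P$-wave $\eta\pi$ and $\eta'\pi$ data with a single $\pi_1(1600)$ pole~\cite{JPAC,Kopf}, and the BESIII Collaboration has observed this state in $\chi_{c1}\to\pi^+\pi^-\eta'$~\cite{BESpi}. The same collaboration discovered the $\eta_1(1855)$ in $J/\psi\to\gamma\eta\eta'$~\cite{BESeta}. Very recently it reported a strange $1^-$ resonance, the $K_1^\ast(1870)$, in $\chi_{c1}\to K^+K^-\eta'$~\cite{BESK}. Each candidate is thus seen in a decay into an $\eta'$ and another pseudoscalar meson.

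Chen, Luo, and Liu~\cite{CLL} computed the masses of the nonet with a lattice static potential and its decays with a constituent gluon model. They found that the total widths of the $\pi_1(1600)$ and $\eta_1(1855)$ support the hybrid assignment. Their calculation does not account for the channels just mentioned: $\pi_1\to\eta^{(\prime)}\pi$ is forbidden, and the $\eta'\eta$ and $\eta'K$ widths are below 1 MeV. They suggested that a gluonium component of the $\eta'$ is responsible, but did not calculate its effect. The difficulty comes from a selection rule~\cite{CloseLipkin}, which makes these amplitudes subleading in $1/N_c$~\cite{Page}.

Several other methods have been applied to these channels. Their connection with the axial anomaly was proposed in Refs.~\cite{Frere,Bass}. Three-point and light-cone sum rules were used in Refs.~\cite{ZhangSteele,HCZ,CSZ,Esmer}, and give a few MeV for $\eta_1(1855)\to\eta\eta'$~\cite{CSZ}. Flavor symmetry relates the channels to each other, but leaves their normalization to be fitted~\cite{QiuZhao,Shastry}. A lattice calculation at $m_\pi\approx700$ MeV, extrapolated to physical masses, gives $0$--$12$ MeV for $\pi_1\to\eta'\pi$~\cite{Woss}, which is compatible with zero. A later two-flavor calculation did not reach solid couplings for final states with an isoscalar pseudoscalar meson~\cite{Liang}.

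The work closest to ours comes from hard exclusive processes. Anikin \emph{et al.}~\cite{Anikin} showed that a $1^{-+}$ meson couples to the twist-two quark operator, and used the equations of motion to relate this coupling to that of the quark-gluon current. Teryaev~\cite{Teryaev} discussed the corresponding exotic term in the $\eta\pi$ matrix element of the energy-momentum tensor. Song, Teryaev, and Yoshida~\cite{STY} calculated it at high energy.

In this study, we determine the exotic form factor at zero momentum transfer and combine it with the high-energy result to obtain a sum rule. To our knowledge, this sum rule and the decay relation that follows from it are new. The sum rule is derived in Sec.~\ref{sec2}. In Sec.~\ref{sec3} we saturate it with the lowest resonance, and test this approximation on the $a_2(1320)$. The widths of the nonet are given in Sec.~\ref{sec4}, and Sec.~\ref{sec5} contains our conclusions.

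\section{Sum rule for the $1^{-+}$ hybrid nonet}\label{sec2}

We work in three-flavor QCD with exact isospin, and treat the $\eta$ and $\eta'$ as stable. For $\psi=(u,d,s)^T$ and a flavor matrix $t$ with ${\rm Tr}\,t^\dagger t=1$, the twist-two operator of spin two is
\begin{equation}
O^{\mu\nu}=\frac{i}{4}\,\bar\psi\,t\left(\gamma^\mu\overleftrightarrow{D}^\nu+\gamma^\nu\overleftrightarrow{D}^\mu\right)\psi-{\rm trace},
\label{eq:O}
\end{equation}
where $\overleftrightarrow{D}=\overrightarrow{D}-\overleftarrow{D}$. We define $J^\mu=\partial_\nu O^{\mu\nu}$. When $t$ connects quarks of equal mass, the equations of motion give~\cite{EOM}
\begin{equation}
J^\mu=\bar\psi\,t\,g_sG^{\mu\nu}\gamma_\nu\psi+\partial^\mu({\rm scalar}),
\label{eq:J}
\end{equation}
up to the sign convention for $g_s$. The gradient does not couple to spin-one states. The first term is the usual interpolating current of the $1^{-+}$ hybrids.

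\subsection{The low-energy theorem}

Let $a$ and $b$ be pseudoscalar mesons, and set
\begin{equation}
\begin{aligned}
&q=p_a+p_b,\qquad r=p_a-p_b,\\
&s=q^2,\qquad \Delta=q\cdot r=m_a^2-m_b^2.
\end{aligned}
\end{equation}
Lorentz covariance allows three form factors,
\begin{equation}
\begin{split}
\langle ab|O^{\mu\nu}(0)|0\rangle=\tfrac12\big[&A(s)\,r^\mu r^\nu+B(s)(r^\mu q^\nu+q^\mu r^\nu)\\
&+C(s)\,q^\mu q^\nu\big]-{\rm trace}.
\end{split}
\label{eq:ABC}
\end{equation}
The divergence is obtained by contraction with $iq_\nu$. Only $r^\mu r^\nu$ and $r^\mu q^\nu$ produce a vector along $r^\mu$, and all other terms are parallel to $q^\mu$. Hence
\begin{equation}
\langle ab|J^\mu(0)|0\rangle=iH(s)\Big(r^\mu-\frac{\Delta}{s}q^\mu\Big)+iH_S(s)\,q^\mu,
\label{eq:Hdef}
\end{equation}
with the $P$-wave form factor
\begin{equation}
H(s)=\tfrac12\left[\Delta\,A(s)+s\,B(s)\right].
\label{eq:H}
\end{equation}
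The vector multiplying $H$ is orthogonal to $q$. For nonstrange $t$, only $1^{-+}$ intermediate states can therefore contribute to the discontinuity of $H$. In particular, the $2^{++}$ poles of $A$ and $B$ cancel in Eq.~(\ref{eq:H}).

The functions $A$, $B$, and $C$ are finite at $s=0$. To see this, cross $b$ to the initial state. For $m_a\neq m_b$ the point $s=0$ lies inside the physical region $s\le(m_a-m_b)^2$ of $\langle a|O^{\mu\nu}|\bar b\rangle$. There $r$ and $q$ are real and linearly independent, and so are the three tensors in Eq.~(\ref{eq:ABC}). A singularity of a form factor would thus be a singularity of the matrix element itself. This would require a massless hadron, and there is none. Setting $s=0$ in Eq.~(\ref{eq:H}), we obtain
\begin{equation}
H(0)=\tfrac12\,(m_a^2-m_b^2)\,A(0).
\label{eq:LET}
\end{equation}
Equation~(\ref{eq:LET}) holds to all orders in $\alpha_s$, $1/N_c$, and the quark masses. It is the spin-two analogue of the relation $f_0(0)=f_+(0)$, which normalizes the scalar $K\pi$ form factor~\cite{JOP}.

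The constant $A(0)$ has a simple meaning. In a frame with $q^+=0$ and $q_\perp=0$, Eq.~(\ref{eq:ABC}) gives $\langle a|O^{++}|\bar b\rangle=2(p^+)^2A(0)$. This matrix element is the overlap of the two light-front wave functions, weighted by the momentum fraction of the active quark or antiquark~\cite{Brodsky}. At leading order in $1/N_c$ and in the quark mass differences, the nine pseudoscalar mesons have a common wave function and differ only in their normalized flavor matrices $P_a$. The quark and antiquark terms add, because $O^{\mu\nu}$ is even under charge conjugation. Thus
\begin{equation}
A(0)=\xq F_{ab},\qquad F_{ab}={\rm Tr}\big(t\{P_a^\dagger,P_b^\dagger\}\big),
\label{eq:A0}
\end{equation}
with corrections of order $1/N_c$ and $m_s$. Here $\xq$ is the connected momentum fraction of the $u$ quark in the $\pi^+$. Lattice QCD gives $\xq\approx0.21$ at $\mu=2$ GeV, with an error below 10\%~\cite{xlat}. For the isoscalar mesons we use
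\begin{equation}
\eta=\eta_q\cos\phi-\eta_s\sin\phi,\qquad \eta'=\eta_q\sin\phi+\eta_s\cos\phi,
\end{equation}
with $\eta_q=(u\bar u+d\bar d)/\sqrt2$, $\eta_s=s\bar s$, and $\phi=39.3^\circ$~\cite{FKS}.

Equation~(\ref{eq:LET}) is useful because $A(0)$ is an ordinary, unsuppressed matrix element. The whole violation of the selection rule is carried by a measured mass difference. For $P=\eta,\eta'$ and the isovector current, the anomalous Ward identity in the scheme of Ref.~\cite{FKS} turns Eqs.~(\ref{eq:LET}) and (\ref{eq:A0}) into
\begin{equation}
H_{P\pi}(0)=\frac{\xq}{f_q}\,\Big\langle0\Big|\frac{\alpha_s}{4\pi}G\tilde G\Big|P\Big\rangle,
\label{eq:anomaly}
\end{equation}
where $f_q$ is the decay constant of $\eta_q$. The anomaly mechanism of Refs.~\cite{Frere,Bass,CSZ} is therefore contained in the theorem, with its coefficient fixed.

\subsection{The dispersion relation}

We now use two standard properties of hadronic form factors. First, $H(s)$ is analytic and polynomially bounded in the plane cut along $s\ge s_{\rm th}>0$. Second, its behavior at large $|s|$ is given by collinear factorization.

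The factorization formula was obtained in Ref.~\cite{STY}, whose $\Theta_2$ and $\Theta_3$ are our $A$ and $2B$ for a single flavor. Both are of order $\alpha_s/s$, with convergent integrals over the quark and two-gluon distribution amplitudes. By Eq.~(\ref{eq:H}), $H$ is then of order $\alpha_s(|s|)$ for a current renormalized at $\mu^2=|s|$. For the isovector current, and keeping the second Gegenbauer moments, their result reads
\begin{equation}
H_{P\pi}\to-\frac{2\pi\alpha_sf_\pi}{9}\bigg[6(a_2^\pi-a_2^P)f_P^u+\frac{(1+a_2^\pi)\,b_2^Pf_P^1}{4\sqrt3}\bigg].
\label{eq:asym}
\end{equation}
Here $f_\pi=0.131$ GeV, and $f_P^u$ and $f_P^1$ are the $u$-quark and singlet decay constants. The moments $a_2$ and $b_2$ belong to the quark and gluon distribution amplitudes.

Evolution to a fixed scale $\mu$ multiplies $H$ by $[\alpha_s(\mu^2)/\alpha_s(|s|)]^\gamma$. The exponent is that of the momentum fraction, $\gamma=32/81$ for an octet current. For the singlet current it is $\gamma=50/81$, since the other eigenoperator is the total energy-momentum tensor, which is conserved. Both exponents are smaller than one, so that
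\begin{equation}
H(s)=O\big(\alpha_s(|s|)^{1-\gamma}\big)\to0 .
\label{eq:vanish}
\end{equation}

Cauchy's theorem for $H(s)/s$ in the cut disk $|s|\le s_0$ gives
\begin{equation}
\begin{aligned}
&\frac1\pi\int_{s_{\rm th}}^{s_0}\frac{ds}{s}\,{\rm Im}H(s)=H(0)-\bar H(s_0),\\
&\bar H(s_0)=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,H(s_0e^{i\varphi}),
\end{aligned}
\label{eq:FESR}
\end{equation}
where ${\rm Im}H$ stands for the discontinuity divided by $2i$. By Eq.~(\ref{eq:vanish}), $\bar H$ vanishes as $s_0\to\infty$. We arrive at the sum rule
\begin{equation}
\frac1\pi\int_{s_{\rm th}}^{\infty}\frac{ds}{s}\,{\rm Im}H(s)=\frac12\,(m_a^2-m_b^2)\,A(0).
\label{eq:SR}
\end{equation}
For $\eta\pi$, $\eta'\pi$, and $\eta'\eta$, the left side contains only spin-exotic states, and the right side is nonzero for the octet currents. The exotic states created by the quark-gluon current cannot all decouple from these channels.

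The convergence in Eq.~(\ref{eq:vanish}) is logarithmic, so the size of $\bar H$ just above the resonances matters. Pure powers $1/s^n$ average to zero on the circle, and we estimate $\bar H$ from Eq.~(\ref{eq:asym}) with $\alpha_s=0.30$. The parameters of Ref.~\cite{FKS} give $(f_P^u,f_P^1)=(0.063,0.151)$ GeV for the $\eta'$ and $(0.077,0.024)$ GeV for the $\eta$. We take $a_2^\pi=0.15$, $|a_2^\pi-a_2^P|\le0.2$, and $|b_2^P|\le20$. The last value is about that fitted at 1 GeV~\cite{Kroll}, and is generous at 2 GeV. Adding the two terms in magnitude, we find
\begin{equation}
\bigg|\frac{\bar H}{H(0)}\bigg|_{\eta'\pi}\lesssim\frac{0.016}{0.084},\qquad
\bigg|\frac{\bar H}{H(0)}\bigg|_{\eta\pi}\lesssim\frac{0.005}{0.032}.
\label{eq:tail}
\end{equation}
According to this leading-order estimate, states below about 2 GeV supply the sum rule to within 20\%.

\section{Decay relation of the hybrid state}\label{sec3}

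For a $1^{-+}$ state $h$ of mass $M$ and polarization $e$, we define
\begin{equation}
\langle0|J^{\mu\dagger}|h\rangle=\lambda\,e^\mu,\qquad {\cal M}(h\to ab)=g\;e\cdot r .
\end{equation}
In the narrow-width approximation, and with a suitable choice of phases, this state contributes $\lambda g/(M^2-s)$ to $H(s)$. We now assume that the lowest nonet saturates Eq.~(\ref{eq:SR}). This approximation gives
\begin{equation}
g=\frac{M^2(m_a^2-m_b^2)}{2\lambda}\,A(0),
\label{eq:GT}
\end{equation}
a relation of the Goldberger-Treiman type~\cite{GT}. It passes two simple checks. The quantities $A(0)$ and $\lambda$ are matrix elements of one operator, so their ratio does not depend on $\mu$. Moreover, $m_{\eta'}^2\sim1/N_c$ in the chiral limit and $\lambda\sim N_c^{1/2}$, so that $g\sim N_c^{-3/2}$, as found in Ref.~\cite{Page}.

The polarization sum of $|e\cdot r|^2$ is $4p^2$, where $p$ is the decay momentum. With Eq.~(\ref{eq:A0}), the partial width is
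\begin{equation}
\Gamma(h\to ab)=\frac{g^2p^3}{6\pi M^2}=\frac{\kappa^2N_{ab}^2M^2p^3}{6\pi},
\label{eq:width}
\end{equation}
where
\begin{equation}
\kappa=\xq/\lambda,\qquad N_{ab}=\tfrac12(m_a^2-m_b^2)F_{ab}.
\end{equation}

The saturation can be tested on the form factor $A(s)$, which belongs to the same operator and the same final states. There it is the familiar tensor meson dominance~\cite{AlievShifman}. Write $\langle0|O^{\mu\nu\dagger}|a_2\rangle=\frac12f_Tm_T^2e^{\mu\nu}$ and ${\cal M}(a_2\to ab)=g_Te_{\mu\nu}r^\mu r^\nu$. Comparison with Eq.~(\ref{eq:ABC}) gives $A(s)=f_Tm_T^2g_T/(m_T^2-s)$, and hence
\begin{equation}
g_T=\frac{A(0)}{f_T},\qquad \Gamma(a_2\to ab)=\frac{4g_T^2p^5}{15\pi m_T^2}.
\label{eq:a2}
\end{equation}
A two-point sum rule gives $f_T=107\pm6$ MeV at $\mu=1$ GeV~\cite{CKY}. At this scale $\xq=0.21\,(0.50/0.30)^{32/81}=0.26$. The flavor factors are $F_{\eta\pi}=\sqrt2\cos\phi$ and $F_{\eta'\pi}=\sqrt2\sin\phi$. As shown in Table~\ref{table1}, both amplitudes agree with experiment within 15\%. This supports Eq.~(\ref{eq:A0}) and the use of one pole, although it does not establish the same accuracy for the broader $\pi_1(1600)$.

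\begin{table}[htbp]
\caption{Partial widths of the $a_2(1320)$ from Eq.~(\ref{eq:a2}), with $m_T=1.318$ GeV.}\label{table1}
\renewcommand\arraystretch{1.2}
\begin{tabular*}{86mm}{@{\extracolsep{\fill}}ccccc}
\toprule[1pt]
Channel & $p$ (GeV) & $g_T$ (GeV$^{-1}$) & $\Gamma$ (MeV) & Exp.~\cite{PDG}\\
\midrule
$\eta\pi$  & 0.535 & 2.66 & 15   & $15.5\pm1.5$\\
$\eta'\pi$ & 0.286 & 2.18 & 0.44 & $0.59\pm0.10$\\
\bottomrule[1pt]
\end{tabular*}
\end{table}

It remains to fix $\lambda$, which requires only the two-point function of the current. The resonance contributes $\lambda^2\delta(s-M^2)$ to the spin-one spectral density. At next-to-leading order, the coefficients collected in Eq.~(9) of Ref.~\cite{HJZ} give this density as
\begin{equation}
\begin{split}
\rho(s)={}&\frac{\alpha_ss^3}{240\pi^3}\Big[1+\frac{\alpha_s}{\pi}\Big(\frac{1301}{240}-\frac{17}{36}\ln\frac{s}{\mu^2}\Big)\Big]\\
&+\frac{\langle\alpha_sG^2\rangle s}{36\pi}\Big[1+\frac{\alpha_s}{\pi}\Big(\frac{16}{9}\ln\frac{s}{\mu^2}-\frac{145}{72}\Big)\Big].
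\end{split}
\end{equation}
We use quark-hadron duality in the form $\lambda^2=\int_0^{s_0}\rho\,ds$. The other condensates of Ref.~\cite{HJZ} change this moment by a few percent and are dropped. We take $\mu=2$ GeV, $\alpha_s=0.30$, and $\langle\alpha_sG^2\rangle=0.07$ GeV$^4$. The two terms then give
\begin{equation}
\frac{10^3\lambda^2}{{\rm GeV}^8}=
\begin{cases}
2.6+2.8, & s_0=3.6~{\rm GeV}^2,\\
6.3+4.7, & s_0=4.5~{\rm GeV}^2,\\
13.0+7.0, & s_0=5.4~{\rm GeV}^2.
\end{cases}
\end{equation}
The central threshold is the customary $\sqrt{s_0}=M+0.5$ GeV. Over this range, the root-mean-square mass of the spectral weight runs from 1.64 to 2.03 GeV. The range thus extends from the measured $\pi_1(1600)$ mass toward the higher masses favored in Ref.~\cite{HJZ}. We obtain
\begin{equation}
\lambda=0.105^{+0.036}_{-0.031}~{\rm GeV}^4,\qquad \kappa\approx2.0~{\rm GeV}^{-4}.
\label{eq:kappa}
\end{equation}

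We assign errors of 33\% to $\lambda$, 15\% to Eq.~(\ref{eq:A0}), and 30\% to the saturation. The last two are guided by Table~\ref{table1} and Eq.~(\ref{eq:tail}). Added in quadrature in $\ln g$, they correspond to a factor of about 2.5 in a width. This is an estimate of the uncertainty and not a bound.

If several narrow isovector states lie below $s_0$, as would be the case if the $\pi_1(2015)$ is confirmed, the duality integral equals $\sum_n\lambda_n^2$. Equation~(\ref{eq:FESR}) and the Cauchy-Schwarz inequality then give
\begin{equation}
\sum_n\frac{g_n^2}{M_n^4}\ge\frac{|H(0)-\bar H(s_0)|^2}{\lambda^2}.
\end{equation}
A single pole therefore gives the smallest total strength compatible with the sum rule.

\section{Two-pseudoscalar decays of the $1^{-+}$ nonet}\label{sec4}

The results of Eq.~(\ref{eq:width}) are collected in Table~\ref{table2}. We use one value of $\kappa$ for the whole octet, as is correct at leading order in flavor breaking. Ratios of the widths are then independent of both $\lambda$ and $\xq$.

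\begin{table}[htbp]
\caption{Partial widths of the nonet (MeV). The masses and momenta are in GeV, and $N_{ab}$ is in GeV$^2$. The $\eta_1$ and $\eta_1'$ are taken as ideally mixed. Each width has an estimated uncertainty of a factor of 2.5, much of it common to all rows.}\label{table2}
\renewcommand\arraystretch{1.2}
\begin{tabular*}{86mm}{@{\extracolsep{\fill}}lccccc}
\toprule[1pt]
Decay & $M$ & $|N_{ab}|$ & $p$ & This work & Ref.~\cite{CLL}\\
\midrule
$\pi_1\to\eta'\pi$    & 1.62  & 0.402 & 0.514 & 12  & 0\\
$\pi_1\to\eta\pi$     & 1.62  & 0.154 & 0.710 & 4.7 & 0\\
$\eta_1\to\eta'\eta$  & 1.62  & 0.214 & 0.289 & 0.6 & $<1$\\
$\eta_1'\to\eta'\eta$ & 1.855 & 0.303 & 0.528 & 9.9 & $<1$\\
$K_1\to\eta'K$        & 1.72  & 0.375 & 0.444 & 7.7 & $<1$\\
$K_1\to\eta'K$        & 1.869 & 0.375 & 0.570 & 19  & $-$\\
\bottomrule[1pt]
\end{tabular*}
\end{table}

\subsection{The $\pi_1(1^{-+})$ state}

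For the isovector state we have
\begin{equation}
N_{\eta'\pi}=\frac{m_{\eta'}^2-m_\pi^2}{\sqrt2}\sin\phi,\qquad
N_{\eta\pi}=\frac{m_{\eta}^2-m_\pi^2}{\sqrt2}\cos\phi .
\end{equation}
With $M=1.62$ GeV~\cite{Kopf}, the $\eta'\pi$ width is 12 MeV, with an estimated range of 5--30 MeV. To push it below 1 MeV, the $\pi_1(1600)$ would have to supply less than 40\% of the sum rule, even for the largest $\lambda$ in Eq.~(\ref{eq:kappa}).

At the mass of 1.564 GeV used in Ref.~\cite{Woss}, we find 9 MeV for $\eta'\pi$. This lies in the upper part of the lattice range of 0--12 MeV. Our $\eta\pi$ width at that mass is 3.8 MeV, above the 0--1 MeV quoted there. The latter was obtained by rotating a flavor-symmetric coupling with a small octet-singlet mixing angle, whereas Eq.~(\ref{eq:LET}) contains the physical masses.

The mixing angle can be eliminated, together with Eq.~(\ref{eq:A0}), by dividing Eq.~(\ref{eq:GT}) by Eq.~(\ref{eq:a2}):
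\begin{equation}
\frac{g(\pi_1\to\eta'\pi)/g(\pi_1\to\eta\pi)}{g_T(a_2\to\eta'\pi)/g_T(a_2\to\eta\pi)}
=\frac{m_{\eta'}^2-m_\pi^2}{m_\eta^2-m_\pi^2}=3.20 .
\label{eq:double}
\end{equation}
After phase space is removed, the $\pi_1$ should thus be about ten times more prominent relative to the $a_2$ in $\eta'\pi$ than in $\eta\pi$. COMPASS has observed a strong enhancement of this kind~\cite{COMPASS}. The measured widths in Table~\ref{table1} give $0.86\pm0.16$ for the squared ratio of the $a_2$ couplings, and hence
\begin{equation}
\frac{\Gamma(\pi_1\to\eta'\pi)}{\Gamma(\pi_1\to\eta\pi)}=3.4\pm0.6,
\end{equation}
where only the experimental error is shown. The coupled-channel result is $5.54\pm1.1^{+1.8}_{-0.27}$~\cite{Kopf}, which is higher by 1.7 standard deviations. The ratio in Table~\ref{table2}, which relies on Eq.~(\ref{eq:A0}), is 2.6. The data therefore suggest that the table overestimates $\eta\pi$ relative to $\eta'\pi$.

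\subsection{The $\eta_1(1^{-+})$ and $\eta_1'(1^{-+})$ states}

As in Ref.~\cite{CLL}, we write $\eta_1'$ for the state at 1855 MeV and $\eta_1$ for its missing partner. In terms of the octet and singlet hybrids,
\begin{equation}
\eta_1'=h_8\cos\theta+h_0\sin\theta,\qquad \eta_1=-h_8\sin\theta+h_0\cos\theta .
\end{equation}
A pure $s\bar sg$ assignment of the $\eta_1'$ corresponds to $\cos^2\theta=2/3$.

The $\eta'\eta$ flavor factor is $\sqrt2\sin\phi\cos\phi$ for $t_q={\rm diag}(1,1,0)/\sqrt2$, and $-2\sin\phi\cos\phi$ for $t_s={\rm diag}(0,0,1)$. It therefore vanishes for the singlet $(\sqrt2t_q+t_s)/\sqrt3$. For the octet $(t_q-\sqrt2t_s)/\sqrt3$ it gives
\begin{equation}
N_8=\sqrt{\tfrac32}\,(m_{\eta'}^2-m_\eta^2)\sin\phi\cos\phi=0.370~{\rm GeV}^2 .
\end{equation}
At leading order in flavor breaking, the octet current couples only to $h_8$ and the singlet current only to $h_0$. Let $y'$ and $y$ be the values of $g/M^2$ for the $\eta_1'$ and $\eta_1$. The two sum rules are
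\begin{equation}
y'\cos\theta-y\sin\theta=\kappa N_8,\qquad y'\sin\theta+y\cos\theta=0 .
\end{equation}
The singlet decay constant has dropped out. The solution is $y'=\kappa N_8\cos\theta$ and $y=-\kappa N_8\sin\theta$, so that
\begin{equation}
\begin{split}
\Gamma(\eta_1'\to\eta'\eta)&=1.2\cos^2\theta\;\Gamma(\pi_1\to\eta'\pi)\\
&\approx15\cos^2\theta~{\rm MeV}.
\end{split}
\end{equation}

For an $s\bar sg$ state this is 10 MeV, or 5\% of the measured total width of 188 MeV~\cite{BESeta}. The discovery channel is thus natural for the assignment of Ref.~\cite{CLL}. If the $\eta_1(1855)$ is instead nonstrange, the width is half as large. There is an independent check of this scale. The measured product branching fraction is $2.7\times10^{-6}$~\cite{BESeta}, and a two-flavor lattice calculation gives ${\cal B}(J/\psi\to\gamma\eta_1(1855))=(6.2\pm2.2)\times10^{-5}$~\cite{Jpsi}. Their ratio is about 4\%, before any correction for flavor mixing.

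A nonstrange partner degenerate with the $\pi_1(1600)$ has an $\eta'\eta$ width of only 0.6 MeV. This is 1\% of the total width predicted in Ref.~\cite{CLL}, which helps to explain why no such state has been seen in this channel.

\subsection{The $K_1(1^-)$ state}

Charge conjugation does not exclude ordinary vector kaons from the strange sum rules. They couple to $J^\mu$ at first order in $m_s-m_u$, the same order as the right side of Eq.~(\ref{eq:SR}), and must be removed. At leading order their decay couplings are proportional to ${\rm Tr}(t[P_a^\dagger,P_b^\dagger])$. The ratio of this trace for $\eta'K^+$ and $\pi^+K^0$ is
\begin{equation}
c=\frac{\sin\phi}{\sqrt2}-\cos\phi=-0.326 .
\end{equation}
All ordinary vector kaons therefore cancel in $H_{\eta'K^+}-cH_{\pi^+K^0}$, up to terms of second order in $m_s$ and $1/N_c$. Since $F_{\eta'K^+}=\sin\phi/\sqrt2+\cos\phi$ and $F_{\pi^+K^0}=1$, we have $N_{\eta'K^+}=0.411$ GeV$^2$ and $N_{\pi^+K^0}=-0.112$ GeV$^2$. The sum rule for the hybrid kaon becomes
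\begin{equation}
g_{\eta'K^+}-c\,g_{\pi^+K^0}=\kappa M^2\times0.375~{\rm GeV}^2 .
\end{equation}
In Table~\ref{table2} we neglect the $K\pi$ coupling, as is appropriate for a hybrid that does not mix appreciably with ordinary kaons.

This result tests the assignment of the $K_1^\ast(1870)$, whose mass and width are 1869 and 167 MeV~\cite{BESK}. If it is the unmixed hybrid, its $\eta'K$ width is 1.6 times the $\eta'\pi$ width of the $\pi_1(1600)$, independently of $\kappa$. The product branching fraction for $\chi_{c1}\to K_1^{\ast\pm}K^\mp\to K^+K^-\eta'$ is $(1.5\pm0.4)\times10^{-5}$~\cite{BESK}. That for $\chi_{c1}\to\pi_1^\pm\pi^\mp\to\pi^+\pi^-\eta'$ is $(2.9\pm0.8)\times10^{-4}$~\cite{CLEO}. The central values imply
\begin{equation}
\frac{{\cal B}(\chi_{c1}\to K_1^{\ast\pm}K^\mp)}{{\cal B}(\chi_{c1}\to\pi_1^\pm\pi^\mp)}
=\frac{0.051}{1.6}\,\frac{167~{\rm MeV}}{\Gamma_{\pi_1}},
\end{equation}
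which is 0.01--0.02 for $\Gamma_{\pi_1}=240$--455 MeV~\cite{PDG,Kopf}. For a flavor-singlet $\chi_{c1}$, the same ratio should be unity apart from phase space. The decay momenta are 1.19 and 1.38 GeV, which gives about 0.9 in an $S$ wave and 0.5 in a $D$ wave. The discrepancy exceeds an order of magnitude. It points to strong mixing with ordinary kaons, to large flavor breaking in the $\chi_{c1}$ decay, or to a different nature of the $K_1^\ast(1870)$.

\section{Discussion and conclusion}\label{sec5}

The decays of $1^{-+}$ hybrids into two pseudoscalar mesons are central to their observation, yet they vanish in the usual leading approximation. We have shown that the corresponding form factor of the quark-gluon current is fixed exactly at $s=0$, by Eq.~(\ref{eq:LET}). With analyticity and collinear factorization, this gives the sum rule of Eq.~(\ref{eq:SR}). The same anomaly that makes the $\eta'$ heavy thus forces the exotic states to couple to $\eta'\pi$ and $\eta'\eta$, with a strength set by the quark momentum fraction of the pion.

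The numerical widths are less secure than the sum rule. They rely in addition on the leading-order value of $A(0)$, on saturation by one narrow nonet, and on duality for $\lambda$. Within these approximations, the vanishing or sub-MeV widths of Ref.~\cite{CLL} for $\pi_1(1600)\to\eta'\pi$ and $\eta_1(1855)\to\eta'\eta$ are replaced by about 12 and 10 MeV. This removes the conflict between the hybrid assignment and the observed decay modes. The changes are a few percent of the total widths, so the agreement found there for the totals is preserved. We have not recalculated the masses or the dominant $S$-wave modes. The sum rule also does not by itself prove that these resonances are hybrids, since it applies to whichever states saturate the current.

The largest uncertainties can be reduced without a scattering calculation. The constant $\lambda$ follows from a two-point function of $O^{\mu\nu}$, and $A(0)$ from a three-point function of the same operator. For the isovector current, the renormalization factor cancels in their ratio, which makes Eq.~(\ref{eq:GT}) well suited to lattice QCD. On the experimental side, a better measurement of $\Gamma(\pi_1\to\eta'\pi)/\Gamma(\pi_1\to\eta\pi)$ at BESIII, COMPASS, or GlueX would test Eq.~(\ref{eq:double}), which contains no adjustable parameter.

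\end{document}
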